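# Loop spaces and the Leray theorem in bounded cohomology

Claude

*Autonomous unpublished manuscript*

***Contents***

1. Introduction
2. Straight cochains
3. The Leray theorem for open coverings
4. A Leray theorem for $l_1$-homology
5. Closed coverings

Appendix. Double complexes

References

## 1. Introduction

**Leray homomorphisms.** Let $\mathcal U$ be an open covering of an arbitrary topological space $X$, and let $N$ be its nerve. All coefficients in this paper are real. Two canonical maps arrive at the singular cohomology of $X$. One is the *Leray homomorphism* $l_{\mathcal U}\colon H^*(N)\to H^*(X)$, recalled in Section 3. The other is the map $\widehat H^*(X)\to H^*(X)$ from bounded cohomology, induced by the inclusion $B^\bullet(X)\subset C^\bullet(X)$ of bounded cochains into all singular cochains.

**Bounded acyclicity.** A group $G$ is *boundedly acyclic* if $\widehat H^q(K(G,1))=0$ for all $q>0$. A subset $V\subset X$ is *weakly boundedly acyclic* if it is path-connected and the image of $\pi_1(V)$ in $\pi_1(X)$ is boundedly acyclic. The same term applies to a covering when it applies to all non-empty finite intersections of its elements. We give a short proof of the main theorem of N. V. Ivanov's paper [I4], which is Theorem 4.3 there and Theorem 3.2 below.

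> *If $\mathcal U$ is open and weakly boundedly acyclic, then $\widehat H^*(X)\to H^*(X)$ factors through $l_{\mathcal U}$.*

**Earlier proofs.** Ivanov attaches discs to $X$ and extends $\mathcal U$ to an open covering of the enlarged space, with the same nerve and with $\pi_1$-injective intersections. G. Raptis [Ra] uses Moore–Postnikov factorizations and homotopy colimits instead. Both arguments rest on Gromov's *mapping theorem*, according to which bounded cohomology depends only on the fundamental group.

Most of the work lies in that theorem. It has been proved by means of multicomplexes [Gr], [FMo], towers of fibrations [I1], [I2], [I3], and a Serre spectral sequence with seminormed coefficients [LMR]. Some of this work cannot be avoided: for $\mathcal U=\{X\}$, the Leray theorem already says that bounded cocycles of positive degree on a simply connected space are coboundaries.

For amenable coverings see also [Gr], [I1], [FMo], [LS]. Related results under other acyclicity assumptions are in [LLM] and [CCM].

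**The present proof.** We neither modify $X$ nor invoke the mapping theorem. Call a cochain *straight* if it is unchanged by homotopies of simplices that fix their vertices. The proof has three steps.

1. Straight bounded cochains on a weakly boundedly acyclic subset form an acyclic complex, essentially by definition (Lemma 2.2).
2. Every bounded cocycle is cohomologous to a straight one (Theorem 2.3).
3. The usual diagram chase in the double complex of $\mathcal U$ moves a straight cocycle to the nerve (Lemma 3.1).

The main point is that the second step is the same diagram chase as the third, with the spaces of singular simplices of $X$ in place of the intersections of a covering. Up to homotopy these are unions of products of loop spaces, so their fundamental groups are abelian. The chase needs their acyclicity only in degrees below that of the given cocycle. Hence one can argue by induction on the degree, for all spaces at once.

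No covering spaces, Postnikov towers, spectral sequences, or functional analysis are needed. Apart from elementary homotopy theory, we use the cross product of chains, the theorem on small simplices, and invariant means on abelian groups.

**Sources of the ideas.** The diagram chase goes back to A. Weil [W], and the third step uses it as Ivanov does. Straight cochains are Gromov's [Gr]. The averaging in Lemma 2.2 is the classical argument of B. E. Johnson [J] and Trauber (see [Gr]). Bounded cohomology of groupoids was developed by M. Blank [Bl], and our groupoids $\Pi_V$ are algebraic counterparts of the auxiliary spaces of Ivanov and Raptis.

The statement of Theorem 2.3 is known: it is the surjectivity half of the mapping theorem, without control of norms. Its proof appears to be new, although the ingredients are classical. Induction through loop spaces is Serre's method [Se], and the spaces of simplices form a bar construction in the manner of Segal [Sg]. Double complexes made of maps $\Delta^p\times\Delta^q\to X$ were used by Dress [D]. K. Li, M. Moraschini, and G. Raptis applied Dress's construction to bounded cohomology in [LMR], the work closest to this step.

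**Other Leray theorems.** The proof of the main theorem consists of Sections 2 and 3 and one lemma in the Appendix. It also gives Gromov's Vanishing theorem. Sections 4 and 5 are supplements that derive Theorems 5.3 and 9.5 of [I4]. The other result of [I4] on closed coverings, Theorem 8.4, is obtained there from the open case by thickening the closed sets. We do not revisit that reduction.

## 2. Straight cochains

**Spaces of simplices.** For $x_0,\dots,x_p\in X$, let $M(x_0,\dots,x_p)$ be the space of singular $p$-simplices with these vertices, with the compact-open topology. Let $M_p$ be the *disjoint union* of these spaces over all $(x_0,\dots,x_p)$. Thus $M_0$ is discrete, and a path in $M_p$ is a homotopy of simplices fixing the vertices. The face maps $\partial_i\colon M_p\to M_{p-1}$ are continuous. Since $\Delta^p$ is compact Hausdorff, so is the evaluation map
$$e_p\colon \Delta^p\times M_p\longrightarrow X .$$
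The *spine* of a singular $p$-simplex is the sequence of its edges $[0,1],[1,2],\dots,[p-1,p]$.

**2.1. Lemma.** *For $p\geq1$, taking spines is a surjective homotopy equivalence*
$$M(x_0,\dots,x_p)\longrightarrow M(x_0,x_1)\times\dots\times M(x_{p-1},x_p).$$
*The fundamental group of every path component of $M_p$ is abelian.*

***Proof.*** The union of the edges $[i-1,i]$ contains all the vertices and is a strong deformation retract of $\Delta^p$. Precomposition with the retraction is therefore both a section and a homotopy inverse of the displayed map.

If $\gamma\in M(x,y)$, then concatenation with the reverse of $\gamma$ is a homotopy equivalence from $M(x,y)$ to the loop space $M(x,x)$, taking $\gamma$ to a null-homotopic loop. Hence $\pi_1(M(x,y),\gamma)\cong\pi_2(X,x)$, which is abelian. ■

**Straight cochains on a subset.** Let $V\subset X$. A cochain $f\in B^q(V)$ is *straight* if $f(s)=f(s')$ whenever $s,s'$ are simplices of $V$ lying in the same path component of $M_q$. Note that the homotopy between $s$ and $s'$ may leave $V$. Straight cochains form a subcomplex $A^\bullet(V)\subset B^\bullet(V)$, and they remain straight when restricted to a smaller subset.

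Let $\Pi_V$ be the groupoid whose objects are the points of $V$ and whose arrows are the homotopy classes *in $X$* of paths lying in $V$. We compose arrows from left to right. The group $G_v$ of arrows from $v$ to $v$ is the image of $\pi_1(V,v)\to\pi_1(X,v)$.

Lemma 2.1, applied to $X$ and to $V$, identifies $A^q(V)$ with the space of bounded functions of strings $(g_1,\dots,g_q)$ of composable arrows of $\Pi_V$. Here a string of length $0$ is a point of $V$. The coboundary becomes
$$df(g_0,\dots,g_q)=f(g_1,\dots,g_q)+\sum_{i=1}^{q}(-1)^i f(g_0,\dots,g_{i-1}g_i,\dots,g_q)+(-1)^{q+1}f(g_0,\dots,g_{q-1}).\tag{2.1}$$
For a group $G$, the same formula defines the bounded bar complex $B^\bullet(G)$.

**2.2. Lemma.** *The complex $A^\bullet(V)$ is exact in positive degrees in each of the following cases:*

(a) *all the groups $G_v$, $v\in V$, are amenable;*

(b) *$V$ is weakly boundedly acyclic.*

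***Proof.*** Choose a base point $v$ in each path component of $V$. For every $x$ in that component choose an arrow $t_x\colon v\to x$, with $t_v=1$. For $g\colon x\to y$ put $rg=t_x\,g\,t_y^{-1}$. Then $r$ is a functor retracting $\Pi_V$ onto the union of the groups $G_v$ at the base points.

For a string of arrows $g_i\colon x_{i-1}\to x_i$ put
$$hf(g_1,\dots,g_q)=\sum_{i=0}^q(-1)^i f(rg_1,\dots,rg_i,\,t_{x_i},\,g_{i+1},\dots,g_q).$$
This is the usual prism operator. It preserves boundedness, and the relations $(rg_i)\,t_{x_i}=t_{x_{i-1}}\,g_i$ give $dh+hd=\mathrm{id}-r^*$.

Let $f\in A^q(V)$ be a cocycle with $q>0$. It suffices to find, for each base point $v$, a primitive $b_v\in B^{q-1}(G_v)$ of the restriction of $f$ to $G_v$, with $\|b_v\|_\infty$ bounded independently of $v$. Indeed, the family $b=(b_v)$ then satisfies $f=d(hf+r^*b)$.

(a) Let $m$ be a right-invariant mean on $G_v$, and put
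$$b_v(g_1,\dots,g_{q-1})=m\bigl(g\mapsto f(g,g_1,\dots,g_{q-1})\bigr).$$
Then $\|b_v\|_\infty\leq\|f\|_\infty$. Averaging (2.1) over $g_0$ gives $0=f-db_v$ on $G_v$.

(b) There is only one base point, so it suffices to show that $B^\bullet(G)$ is exact in positive degrees when $G$ is boundedly acyclic. Take the geometric realization $Y$ of the nerve of $G$ as a $K(G,1)$. The retraction $r$, constructed with $Y$ in the roles of both $X$ and $V$, gives a morphism $r^*\colon B^\bullet(G)\to A^\bullet(Y)\subset B^\bullet(Y)$. Evaluation on the characteristic simplices of $Y$ is a left inverse of it. Thus $B^\bullet(G)$ is a retract of $B^\bullet(Y)$, which is exact in positive degrees by assumption. ■

**The cross product.** Let $s$ and $u$ be singular simplices of dimensions $p$ and $q$ in spaces $Y$ and $Z$. The standard triangulation of $\Delta^p\times\Delta^q$ defines a chain $s\times u$ in $Y\times Z$, a signed sum of $\binom{p+q}{p}$ simplices. It is natural in $Y$ and $Z$, equals the simplex $(s,u)$ when $q=0$, and satisfies
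$$\partial(s\times u)=\partial s\times u+(-1)^p\,s\times\partial u .$$
See [H], Section 3.B. We denote by $\iota_p$ the identity map of $\Delta^p$, regarded as a singular simplex.

**2.3. Theorem.** *For every space $X$, every cocycle $c\in B^n(X)$ is cohomologous in $B^\bullet(X)$ to a straight cocycle.*

***Proof.*** We use induction on $n$, for all spaces simultaneously. Every bounded $0$-cochain is straight, so let $n>0$. Consider the double complex
$$K^{p,q}=B^q(M_p),$$
where $d$ is the coboundary of the space $M_p$ and $\delta=\sum_i(-1)^i\partial_i^{\,*}$. Its total differential is $D=\delta+(-1)^pd$. The points of $M_p$ are the $p$-simplices of $X$, so $(K^{\bullet,0},\delta)$ is the complex $B^\bullet(X)$. An element $a\in K^{n,0}$ is a straight cochain of $X$ exactly when $da=0$.

We claim that
$$\widehat H^{\,n-p}(M_p)=0\qquad\text{for } 0\leq p<n.\tag{2.2}$$
For $p=0$ this holds because $M_0$ is discrete, so that the differentials of $B^\bullet(M_0)$ are alternately zero and the identity. For $p>0$ we have $0<n-p<n$. By the inductive assumption, applied to the space $M_p$, every bounded $(n-p)$-cocycle on $M_p$ is cohomologous to a straight one. The fundamental groups of $M_p$ are abelian by Lemma 2.1, and hence amenable. By Lemma 2.2(a), with $M_p$ in the roles of both $X$ and $V$, this straight cocycle has a bounded primitive. This proves (2.2).

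Next we extend $c$ to a cocycle of the total complex. For $0\leq p\leq n$ and a singular $(n-p)$-simplex $u$ of $M_p$ put
$$z_p(u)=c\bigl(e_{p*}(\iota_p\times u)\bigr).$$
Then $|z_p(u)|\leq\binom np\|c\|_\infty$, so $z_p\in K^{p,n-p}$. Also, $z_n=c$. Put $z_{-1}=z_{n+1}=0$.

If $\varepsilon_i\colon\Delta^{p-1}\to\Delta^p$ is the inclusion of the $i$th face, then $e_p\circ(\varepsilon_i\times\mathrm{id})=e_{p-1}\circ(\mathrm{id}\times\partial_i)$. Since $c$ is a cocycle, for $0\leq p\leq n+1$ and every $(n+1-p)$-simplex $u$ of $M_p$ we get
$$\begin{aligned}0&=c\bigl(e_{p*}\,\partial(\iota_p\times u)\bigr)\\&=c\bigl(e_{p*}(\partial\iota_p\times u)\bigr)+(-1)^p\,c\bigl(e_{p*}(\iota_p\times\partial u)\bigr)\\&=\delta z_{p-1}(u)+(-1)^p\,dz_p(u).\end{aligned}$$
In other words, $z=z_0+\dots+z_n$ satisfies $Dz=0$.

By (2.2) and Lemma A.1, we have $z=a+Db$ with $a\in K^{n,0}$ and $da=0$. Comparing the components in $K^{n,0}$ gives
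$$c=a+\delta b_{n-1},$$
where $b_{n-1}\in K^{n-1,0}=B^{n-1}(X)$. Since $a$ is straight and $\delta$ is the coboundary of $B^\bullet(X)$, this completes the induction. ■

## 3. The Leray theorem for open coverings

**The double complex of a covering.** Let $\mathcal U$ be any covering of $X$. Order the vertices of its nerve $N$, and let $N_p$ be the set of $p$-simplices of $N$. For $\sigma\in N_p$, let $|\sigma|$ be the corresponding non-empty intersection. The spaces
$$C^{p,q}=\prod_{\sigma\in N_p}C^q(|\sigma|)$$
form a double complex, with the singular coboundary $d$ and the Čech coboundary $\delta$. Let $T^\bullet$ be its total complex. There are two morphisms
$$C^\bullet(N)\xrightarrow{\ \lambda\ }T^\bullet\xleftarrow{\ \tau\ }C^\bullet(X).$$
The morphism $\lambda$ treats the value of a cochain at $\sigma$ as a constant function on $|\sigma|$. The morphism $\tau$ restricts a cochain to the elements of $\mathcal U$.

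**The Leray homomorphism.** It is classical that $\tau$ induces an isomorphism $\tau_*$ in cohomology when $\mathcal U$ is open. We recall the reason, following [FMa], Section 1. Call a singular simplex *small* if it lies in an element of $\mathcal U$. The complex $(C^{\bullet,q},\delta)$ is a product indexed by the small $q$-simplices $s$. The factor indexed by $s$ is the cochain complex of the full simplex spanned by the elements of $\mathcal U$ containing $s$. Hence $(C^{\bullet,q},\delta)$ is exact in positive degrees, and its cocycles of degree $0$ are the functions on small $q$-simplices.

By the remark after Lemma A.1, $T^\bullet$ therefore has the same cohomology as the complex of functions on small simplices. When $\mathcal U$ is open, restriction identifies this cohomology with $H^*(X)$, by [H], Proposition 2.21.

By definition, $l_{\mathcal U}=\tau_*^{-1}\circ\lambda_*$. The other usual sign conventions change $l_{\mathcal U}$ only by a sign in each degree.

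**3.1. Lemma.** *Let $\mathcal U$ be a weakly boundedly acyclic covering, not necessarily open. For every cocycle $c\in B^n(X)$ there is a cocycle $\alpha\in C^n(N)$ such that $\tau_*[c]=\lambda_*[\alpha]$.*

***Proof.*** By Theorem 2.3 we may assume that $c$ is straight. Then $\tau(c)$ is a total cocycle of the double subcomplex
$$K^{p,q}=\prod_{\sigma\in N_p}A^q(|\sigma|)\ \subset\ C^{p,q}.$$
These are full products: no bound uniform in $\sigma$ is imposed. Hence, by Lemma 2.2(b), each $(K^{p,\bullet},d)$ is exact in positive degrees.

By Lemma A.1, $\tau(c)$ is cohomologous to an element $a\in K^{n,0}$ with $da=0$ and $\delta a=0$. Since the sets $|\sigma|$ are path-connected, the first equation says that $a=\lambda(\alpha)$ for some $\alpha\in C^n(N)$. The second says that $\alpha$ is a cocycle. ■

**3.2. Theorem.** *Let $\mathcal U$ be an open weakly boundedly acyclic covering of a topological space $X$. Then $\widehat H^*(X)\to H^*(X)$ factors through $l_{\mathcal U}\colon H^*(N)\to H^*(X)$.*

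***Proof.*** By Lemma 3.1, the image of $\widehat H^n(X)\to H^n(X)$ is contained in the image of $l_{\mathcal U}$. Lifting the images of the elements of a basis of $\widehat H^n(X)$ to $H^n(N)$ defines the required linear map $\widehat H^n(X)\to H^n(N)$. ■

**3.3. Theorem (Gromov's Vanishing theorem).** *Let $\mathcal U$ be an open covering such that $\pi_1(U,x)\to\pi_1(X,x)$ has amenable image whenever $x\in U\in\mathcal U$. Then $\widehat H^n(X)\to H^n(X)$ is zero for $n>\dim N$.*

***Proof.*** Subgroups of amenable groups are amenable, so Lemma 2.2(a) applies to every set $|\sigma|$, connected or not. As in Lemma 3.1, for every cocycle $c\in B^n(X)$ the cocycle $\tau(c)$ is cohomologous to an element of $K^{n,0}$. This space is zero for $n>\dim N$, and $\tau_*$ is injective. ■

## 4. A Leray theorem for $l_1$-homology

**Algebraic duals.** Let $L_\bullet(V)$ be the complex of absolutely summable singular chains of $V$; its homology is $H^{l_1}_*(V)$. Let $E_q(V)$ be the $l_1$-space on the set of strings of length $q$ in $\Pi_V$. Then $E_\bullet(V)$ is a quotient complex of $L_\bullet(V)$. The continuous duals of $L_\bullet(V)$ and $E_\bullet(V)$ are $B^\bullet(V)$ and $A^\bullet(V)$. We repeat the proof above with their *algebraic* duals $\mathbf B^\bullet(V)\supset\mathbf A^\bullet(V)$.

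For open $\mathcal U$, the homological Leray homomorphism $H_*(X)\to H_*(N)$ is defined by the double complex $\bigoplus_{\sigma\in N_p} C_q(|\sigma|)$. Its transpose is $l_{\mathcal U}$.

**4.1. Theorem.** *If $\mathcal U$ is open and weakly boundedly acyclic, then $H_*(X)\to H_*^{l_1}(X)$ factors through $H_*(X)\to H_*(N)$.*

***Proof.*** Lemma 2.2 holds for $\mathbf A^\bullet$ by the following argument of Matsumoto and Morita [MM]. Let $q>0$. Since $A^\bullet(V)$ is exact in degree $q+1$, the map $A^q(V)\to A^{q+1}(V)$ has closed image. By the closed range theorem ([Ru], Theorem 4.14), so does $E_{q+1}(V)\to E_q(V)$. Since $A^\bullet(V)$ is exact in degree $q$, every continuous functional vanishing on $q$-boundaries vanishes on $q$-cycles. By the Hahn–Banach theorem $E_\bullet(V)$ is exact in degree $q$, and hence so is $\mathbf A^\bullet(V)$.

The proof of Theorem 2.3 now works for $\mathbf B^\bullet$ and $\mathbf A^\bullet$, with two points to check. First, the map $u\mapsto e_{p*}(\iota_p\times u)$ is bounded, so it extends to $l_1$-chains together with its boundary formula. Second, $da=0$ must imply $a\in\mathbf A^n(X)$. Join each $s\in M_n$ to a base point of its path component by a path $\gamma_s$ ending at $s$. If $\xi=\sum\xi_s\, s$ is in the kernel of $L_n(X)\to E_n(X)$, then $\xi=\partial\sum\xi_s\gamma_s$ in $L_\bullet(M_n)$. Hence $a(\xi)=0$, as required.

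Every linear functional on $H_n^{l_1}(X)$ is represented by a cocycle in $\mathbf B^n(X)$. Apply the proof of Lemma 3.1 to this cocycle, using $\mathbf A^\bullet$, and then restrict to finite chains. It follows that the pullback of the functional to $H_n(X)$ lies in the image of $l_{\mathcal U}$, and so vanishes on the kernel of $H_n(X)\to H_n(N)$. Since the functional was arbitrary, this kernel is mapped to zero in $H_n^{l_1}(X)$. ■

## 5. Closed coverings

**The assumptions.** Lemma 3.1 did not require $\mathcal U$ to be open. For closed coverings it only remains to define $l_{\mathcal U}$, which is a matter of classical sheaf theory. Let $X$ be paracompact and Hausdorff, and let $\mathcal U$ be closed and locally finite. Suppose that $X$ and all the sets $|\sigma|$ are homologically locally connected in the sense of [Br].

**The Leray homomorphism.** If $Y$ is one of these spaces, the sheafified singular cochains $\mathcal S_Y^\bullet$ form a resolution of the constant sheaf $\mathbf R_Y$, and $C^\bullet(Y)\to\mathcal S^\bullet_Y(Y)$ induces an isomorphism in cohomology. See [Br], Sections I.7 and III.1. Extend sheaves on $|\sigma|$ to $X$ by zero. The sheaves $\prod_{\sigma\in N_p}\mathbf R_{|\sigma|}$ form a resolution of $\mathbf R_X$, by [Go], Theorem II.5.2.1. The products are locally finite, so Lemma A.1 applied to stalks shows that the total complex of the sheaves
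$$\prod_{\sigma\in N_p}\mathcal S^q_{|\sigma|}$$
is also a resolution of $\mathbf R_X$.

Its terms, and those of $\mathcal S^\bullet_X$, are modules over the soft sheaf of rings $\mathcal S^0_X$. They are therefore soft, by [Go], Theorem II.3.7.1. Hence the restriction morphism from $\mathcal S_X^\bullet$ to this resolution induces an isomorphism on the cohomology of global sections. If $\rho$ is the natural morphism from $T^\bullet$ to the global sections of this resolution, then $(\rho\tau)_*$ is an isomorphism, and we put
$$l_{\mathcal U}=(\rho\tau)_*^{-1}\circ(\rho\lambda)_* .$$
The definition in [I4] uses $\mathcal S^\bullet_X|_{|\sigma|}$ in place of $\mathcal S^\bullet_{|\sigma|}$. The natural morphisms from the former to the latter commute with $\tau$ and $\lambda$, so the two definitions agree.

**5.1. Theorem.** *Under the above assumptions, if $\mathcal U$ is weakly boundedly acyclic, then $\widehat H^*(X)\to H^*(X)$ factors through $l_{\mathcal U}$.*

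***Proof.*** Applying $\rho_*$ to the equality of Lemma 3.1 gives $[c]=l_{\mathcal U}[\alpha]$. Now conclude as in Theorem 3.2. ■

## Appendix. Double complexes

Let $K^{p,q}$, $p,q\geq0$, be a double complex with commuting differentials $d\colon K^{p,q}\to K^{p,q+1}$ and $\delta\colon K^{p,q}\to K^{p+1,q}$. Its total differential is $D=\delta+(-1)^pd$ on $K^{p,q}$.

**A.1. Lemma.** *Suppose that $(K^{p,\bullet},d)$ is exact in degree $n-p$ for each $p$ with $0\leq p<n$. Let $z$ have total degree $n$, and suppose that $Dz\in K^{n+1,0}$, for example that $Dz=0$. Then $z=a+Db$ for some $b$ and some $a\in K^{n,0}$ with $da=0$ and $\delta a=Dz$.*

***Proof.*** Let $z_p\in K^{p,n-p}$ be the non-zero component of $z$ with the smallest $p$, and suppose that $p<n$. The component of $Dz$ in $K^{p,n-p+1}$ is $(-1)^pdz_p$, so $dz_p=0$. By exactness, $z_p=(-1)^pdy$ for some $y\in K^{p,n-p-1}$. Replacing $z$ by $z-Dy$ leaves $Dz$ unchanged and makes all components with indices $\leq p$ vanish.

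After at most $n$ such steps we reach an element $a\in K^{n,0}$ with $Da=Dz$. The two components of this equation are $da=0$ and $\delta a=Dz$. ■

**Remark.** Suppose that every $(K^{p,\bullet},d)$ is exact in positive degrees. Then the kernels of $d\colon K^{p,0}\to K^{p,1}$ form a subcomplex whose inclusion into the total complex induces an isomorphism in cohomology. The case $Dz=0$ of the lemma gives surjectivity, and the general case gives injectivity. The same holds with the roles of $d$ and $\delta$ interchanged.

## References

[Bl] M. Blank, *Relative bounded cohomology for groupoids*, arXiv:1505.05126.

[Br] G. E. Bredon, *Sheaf theory*, 2nd edition, Springer, 1997.

[CCM] P. Capovilla, A. Casali, M. Moraschini, *The flipping principle for boundedly acyclic covers and colorings*, arXiv:2610.35222.

[D] A. Dress, *Zur Spectralsequenz von Faserungen*, Invent. Math. 3 (1967), 172–178.

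[FMa] R. Frigerio, A. Maffei, *A remark on the Mayer–Vietoris double complex for singular cohomology*, arXiv:1912.07736.

[FMo] R. Frigerio, M. Moraschini, *Gromov's theory of multicomplexes with applications to bounded cohomology and simplicial volume*, arXiv:1808.07307.

[Go] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.

[Gr] M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982), 5–99.

[H] A. Hatcher, *Algebraic topology*, Cambridge University Press, 2002.

[I1] N. V. Ivanov, *Foundations of the theory of bounded cohomology*, J. Soviet Math. 37 (1987), 1090–1115.

[I2] N. V. Ivanov, *Notes on the bounded cohomology theory*, arXiv:1708.05150.

[I3] N. V. Ivanov, *Simplicial sets, Postnikov systems, and bounded cohomology*, arXiv:2012.00947.

[I4] N. V. Ivanov, *Leray theorems in bounded cohomology theory*, arXiv:2012.08038.

[J] B. E. Johnson, *Cohomology in Banach algebras*, Mem. Amer. Math. Soc. 127 (1972).

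[LLM] K. Li, C. Löh, M. Moraschini, *Bounded acyclicity and relative simplicial volume*, arXiv:2202.05606.

[LMR] K. Li, M. Moraschini, G. Raptis, *The Serre spectral sequence in bounded cohomology*, arXiv:2503.22505.

[LS] C. Löh, R. Sauer, *Bounded cohomology of amenable covers via classifying spaces*, arXiv:1910.11716.

[MM] S. Matsumoto, S. Morita, *Bounded cohomology of certain groups of homeomorphisms*, Proc. Amer. Math. Soc. 94 (1985), 539–544.

[Ra] G. Raptis, *Bounded cohomology and homotopy colimits*, arXiv:2103.15614.

[Ru] W. Rudin, *Functional analysis*, 2nd edition, McGraw-Hill, 1991.

[Se] J.-P. Serre, *Homologie singulière des espaces fibrés*, Ann. of Math. 54 (1951), 425–505.

[Sg] G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.

[W] A. Weil, *Sur les théorèmes de de Rham*, Comment. Math. Helv. 26 (1952), 119–145.
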